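\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\ngo}{\mathfrak{n}}
\newcommand{\sg}{\mathfrak{s}}
\newcommand{\zg}{\mathfrak{z}}
\newcommand{\tca}{\mathcal{T}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Homogeneous Einstein manifolds of negative curvature]{Universal bounds for homogeneous Einstein manifolds of negative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A homogeneous manifold of negative sectional curvature is a one-dimensional extension of a nilpotent Lie group $N$. Every nilpotency step occurs among such manifolds, and every step occurs among Einstein extensions. We prove that if the metric is both negatively curved and Einstein, then the step of $N$ is bounded by a constant which does not depend on the dimension. The same holds for the ratio of any two eigenvalues of the derivation defining the extension, and for the ratio of any sectional curvature to the average one. If the derived algebra of $N$ has small relative dimension, then $N$ is at most two-step nilpotent.

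The proof compares two moment maps: the Ricci operator of $N$, which is fixed by the Einstein equation, and the operator $[\ad X,(\ad X)^t]$, which is constrained by the sign of the curvature.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Noncompact symmetric spaces of rank one are homogeneous, Einstein and negatively curved, and it is an old problem to describe all manifolds with these three properties. D. Alekseevskii \cite{Alk} solved it up to dimension $5$, even for nonpositive curvature. E. Nikitenko and Yu. Nikonorov \cite{NktNkn,Nkt} treated dimensions $6$ and $7$ (see also the survey \cite{Jbl}). In higher dimensions there are continuous families of examples \cite{Hbr,GrdKrr}, and no classification is available. In this paper we show that the algebraic and geometric complexity of these spaces is bounded, uniformly over all dimensions.

\subsection{Einstein solvmanifolds and negative curvature}
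Let $N$ be a simply connected nilpotent Lie group whose Lie algebra $\ngo$ has dimension $n$ and carries an inner product. Let $D$ be a symmetric, positive definite derivation of $\ngo$. Consider the metric Lie algebra
\begin{equation}\label{ext}
\sg=\RR H\oplus\ngo, \qquad |H|=1, \quad H\perp\ngo, \quad \ad H|_{\ngo}=D.
\end{equation}
If the corresponding left invariant metric on $\RR\ltimes N$ is Einstein, we call this space a {\it rank-one Einstein solvmanifold}, with {\it nilradical} $N$. By results of S. Kobayashi, E. Heintze and J. Heber, every homogeneous Einstein manifold with sectional curvature $K<0$ is of this form (see Appendix \ref{app}). The $N$-orbits are then horospheres, and the eigenvalues of $D$ are their principal curvatures.

Taken separately, neither curvature condition restricts the step of $N$. Heintze \cite{Hnt} proved that every group $\RR\ltimes N$ as above has a left invariant metric with $K<0$, and there are rank-one Einstein solvmanifolds of every step (see \cite{Hbr,Tmr}). Moreover, the symmetric spaces of higher rank are Einstein solvmanifolds with $K\leq 0$ whose nilradicals have arbitrarily large step. This leads to the following question:
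\begin{itemize}
\item[] Can the nilradical of a homogeneous Einstein manifold of negative curvature have arbitrarily large step?
\end{itemize}
The restrictions we know of in arbitrary dimension need a further hypothesis. P. Eberlein and Heber \cite{EbrHbr} showed that the step is at most $2$ if the curvature is quarter-pinched. More generally, by a theorem of I. Belegradek and V. Kapovitch \cite{BlgKpv}, a $k$-step nilpotent fundamental group forces a pinching ratio of at least $k^2$. Y. Nikolayevsky \cite{Nkl} and Heber \cite{Hbr2} proved that the step is at most $2$ if the space is harmonic. Our main result answers the question with no further hypothesis.

\begin{theorem}\label{main}
There is a constant $C$, independent of $n$, with the following property. Let $(M^{n+1},g)$ be a homogeneous Einstein manifold with $K<0$, or more generally a rank-one Einstein solvmanifold with $K\leq 0$, scaled so that $\Ric=-ng$. Then:
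\begin{itemize}
\item[(i)] the nilradical $N$ is at most $C$-step nilpotent;
\item[(ii)] all the eigenvalues of $D$ lie in $[C^{-1},C]$;
\item[(iii)] $K\geq -C$.
\end{itemize}
\end{theorem}

With this scaling the average sectional curvature is $-1$, and the bound which follows pointwise from $K\leq 0$ is only $K\geq -n$.

The constant $C$ comes from a compactness argument, and we do not know the optimal bound in (i). We do obtain it when the derived algebra is small.

\begin{theorem}\label{twostep}
If a rank-one Einstein solvmanifold has $K\leq 0$ and $\dim\ngo\geq 240\dim[\ngo,\ngo]$, then its nilradical is at most two-step nilpotent.
\end{theorem}

\subsection{Two moment maps}
The Ricci operator of $N$ is, up to a constant factor, the moment map for the action of $\mathrm{GL}(\ngo)$ on the space of brackets (see J. Lauret \cite{Lrt}), and the Einstein equation prescribes its value. For a unit eigenvector $X$ of $D$ with eigenvalue $\lambda$, and $A=\ad X|_{\ngo}$, this gives the lower bound
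$$
\tfrac12\tr A^tA\geq \tr D^2-\lambda\tr D.
$$
On the other hand, $K\leq 0$ bounds from above the operator $[A,A^t]$, which is the moment map for conjugation. Operator inequalities of this kind go back to Heintze \cite{Hnt} and to R. Azencott and E. Wilson \cite{AznWls}. The Jacobi operators we use, those of vectors spanned by $H$ and an eigenvector of $D$, also appear in \cite{Nkl,Hbr2}.

We sum the curvature inequality over suitable families of planes and get an upper bound for $\tr A^tA$. If $\lambda$ is small compared with the largest eigenvalue, the upper and lower bounds agree to leading order. The planes are then almost flat on average. This determines how the second and fourth powers of the singular values of $A$ are distributed along the spectrum of $D$, and the resulting distributions turn out to be incompatible with the Jacobi identity. The way in which we localize along the spectrum is modelled on the IMS localization formula for Schr\"odinger operators (see \cite[Section 3.1]{CFKS}).

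\subsection{Examples}
Besides the rank-one symmetric spaces, the theorems apply to the Damek--Ricci spaces \cite{BrnTrcVnh}, to Heber's negatively curved deformations of the quaternionic hyperbolic spaces and the Cayley hyperbolic plane \cite{Hbr}, and to the negatively curved examples of C. Gordon and M. Kerr \cite{GrdKrr}. Complex hyperbolic spaces of large dimension show that the conclusion of Theorem \ref{twostep} is optimal.

When $K\leq 0$, the rank-one hypothesis cannot be dropped: (i) fails for $\mathrm{SL}(k,\RR)/\mathrm{SO}(k)$ with $k$ large, and (iii) fails for products of many hyperbolic planes. In Section \ref{appl} we also deduce that every rank-one Einstein solvmanifold of large step has planes of positive curvature, although the underlying group admits left invariant metrics with $K<0$.

\section{Einstein solvmanifolds of nonpositive curvature}\label{setting}

It is convenient to use a different scaling from now on.

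\begin{definition}
A metric Lie algebra as in (\ref{ext}) is called {\it admissible} if it is Einstein, it has $K\leq 0$, and the largest eigenvalue of $D$ is $1$.
\end{definition}

Fix an admissible algebra. The eigenvalues of $D$ will be called {\it weights}. For $b\in\RR$ we put $\ngo_b=\ker(D-b)$ and $d_b=\dim\ngo_b$, so that $[\ngo_b,\ngo_c]\subset\ngo_{b+c}$. The symbols $\ngo_{>b}$, $\ngo_{\geq b}$, $\ngo_{\leq b}$ denote the obvious sums of eigenspaces, and
$$
T=\tr D, \qquad Q=\tr D^2.
$$
We write $\|\cdot\|$ for the Hilbert--Schmidt norm and $\|\cdot\|_{\op}$ for the operator norm. For $X\in\ngo$ we define $A_X,J_X:\ngo\to\ngo$ by
$$
A_XY=[X,Y], \qquad \la J_XY,Y'\ra=\la[Y,Y'],X\ra .
$$
By (\ref{ricci}) and (\ref{soliton}) in the Appendix, the Einstein condition gives
\begin{equation}\label{einstein}
\tfrac14\|J_X\|^2-\tfrac12\|A_X\|^2=\lambda T-Q, \qquad X\in\ngo_\lambda, \quad |X|=1.
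\end{equation}

To a unit vector $X\in\ngo_\lambda$ we attach the following operators on $\ngo$:
\begin{equation}\label{ASW}
A=A_X, \qquad S=\tfrac12(A+A^t), \qquad W=\lambda D-\tfrac12[A,A^t].
\end{equation}
Note that $[D,A]=\lambda A$, and that $W$ is symmetric and commutes with $D$. For $x,y\in\sg$ we write $K(x,y)=\la R(x,y)y,x\ra$, without dividing by $|x\wedge y|^2$.

\begin{proposition}\label{curv}
For all $u\in\RR$ and $Y\in\ngo_{>\lambda}$,
\begin{equation}\label{star}
0\leq -K(X-uH,Y)=|(S-uD)Y|^2+\la WY,Y\ra.
\end{equation}
\end{proposition}

\begin{proof}
We apply formula (\ref{sect}) to $\xi=X-uH$ and $Y$. Put $B=\ad\xi|_{\ngo}=A-uD$. Since $\ngo_{>\lambda}$ is an ideal of $\sg$ orthogonal to $H$ and $X$, we have $\la[Y,[Y,\xi]],\xi\ra=0$ and $U(\xi,Y)=-\frac12B^tY$. Also $\la U(\xi,\xi),z\ra=\la[z,\xi],X\ra$ for $z\in\sg$, which gives $U(\xi,\xi)=\lambda(H+uX)$. Hence
$$
\la U(\xi,\xi),U(Y,Y)\ra=\lambda\la DY,Y\ra+\lambda u\la SY,Y\ra.
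$$
The remaining terms of (\ref{sect}) add up to
$$
-\tfrac34|BY|^2-\tfrac12\la BY,B^tY\ra+\tfrac14|B^tY|^2=-|(S-uD)Y|^2+\tfrac12\la[B,B^t]Y,Y\ra.
$$
Since $[B,B^t]=[A,A^t]+2\lambda uS$, the terms in $\lambda u$ cancel and (\ref{star}) follows.
\end{proof}

We first apply this to a vector of the largest weight.

\begin{lemma}\label{top}
We have $T\leq 3Q$ and $T-Q\leq\dim\ngo_{\geq 1/2}$.
\end{lemma}

\begin{proof}
Let $Z\in\ngo_1$ be a unit vector. It is central in $\ngo$, and $J_Z$ is skew-symmetric with $J_Z\ngo_b\subset\ngo_{1-b}$. For $0<b<1$ put $t_b=\frac14\|J_Z|_{\ngo_b}\|^2$. Then $t_b=t_{1-b}$, and $T-Q=\sum_bt_b$ by (\ref{einstein}).

If $X\in\ngo_b$ is a unit vector and $b<1$, then $A_XZ=0$ and $A_X^tZ=J_ZX$. So (\ref{star}) with $u=0$ and $Y=Z$ reads $|J_ZX|^2\leq 4b$. The restrictions of $J_Z$ to $\ngo_b$ and $\ngo_{1-b}$ have the same operator norm, whose square is therefore at most $4\min(b,1-b)\leq 2$. Thus
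$$
t_b\leq\tfrac12\min(d_b,d_{1-b})\leq b^2d_b+(1-b)^2d_{1-b}.
$$
Summing over $b$, we get $T-Q\leq\dim\ngo_{\geq1/2}$ from the first inequality and $T-Q\leq 2Q$ from the second.
\end{proof}

\section{Curvature and the moment map of $\ad X$}\label{moment}

In this section we turn (\ref{star}) into trace inequalities. We keep the unit vector $X\in\ngo_\lambda$ and the notation (\ref{ASW}), and we abbreviate $b'=b+\lambda$.

\begin{proposition}\label{trace}
Let $V\subset\ngo$ be a subspace invariant under $D$ and $A$, and let $V_b=V\cap\ngo_b$. Let $\vp:(0,\infty)\to[0,\infty)$ vanish on $(0,\lambda]$ and satisfy $\vp(b')>0$ whenever $V_b\neq0$. Then
\begin{equation}\label{traceineq}
\sum_bc_\vp(b)\,\|A|_{V_b}\|^2\leq 4\lambda\sum_bb\,\vp(b)\dim V_b,
\end{equation}
where the sums run over all $b$ with $V_b\ne 0$, and
$$
c_\vp(b)=2\delta-\frac{1}{\vp(b')}\Big(\delta+\frac{\lambda\vp(b)}{b'}\Big)^2, \qquad \delta=\vp(b')-\vp(b).
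$$
\end{proposition}

\begin{proof}
Define operators $S_V,W_V$ on $V$ as in (\ref{ASW}), using $A_V=A|_V$ in place of $A$. For $Y\in V$ we have $A^tY=A_V^tY+Y^\perp$ with $Y^\perp\perp V$. Therefore
$$
|(S-uD)Y|^2+\la WY,Y\ra=|(S_V-uD)Y|^2+\la W_VY,Y\ra-\tfrac14|Y^\perp|^2.
$$
So the inequality in (\ref{star}) also holds for $S_V$, $W_V$ and all $Y\in V\cap\ngo_{>\lambda}$.

Let $f=\sqrt{\vp}$, and let $\Sigma$ be a symmetric operator on $V$ with orthonormal eigenvectors $v_j$ and eigenvalues $u_j$. We apply the inequality to $Y=f(D)v_j$ and $u=u_j$, and sum over $j$:
\begin{equation}\label{matrixineq}
\|S_Vf(D)-Df(D)\Sigma\|^2+\tr\vp(D)W_V\geq 0.
\end{equation}
Now take $\Sigma=\frac12(A_V\chi(D)+\chi(D)A_V^t)$, where $\chi(b)=f(b)/(b'f(b'))$. The only blocks of the operator inside the norm are $V_b\to V_{b'}$ and $V_{b'}\to V_b$. The first is $\frac12(f(b)-b'f(b')\chi(b))A_V=0$, and the second is
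$$
\tfrac12\big(f(b')-bf(b)\chi(b)\big)A_V^t=\frac{1}{2f(b')}\Big(\delta+\frac{\lambda\vp(b)}{b'}\Big)A_V^t.
$$
Finally,
\begin{equation}\label{trW}
\tr\vp(D)W_V=\lambda\sum_bb\,\vp(b)\dim V_b-\tfrac12\sum_b\big(\vp(b')-\vp(b)\big)\|A|_{V_b}\|^2.
\end{equation}
Substituting in (\ref{matrixineq}) and multiplying by $4$, we obtain (\ref{traceineq}).
\end{proof}

\begin{corollary}\label{bounds}
The following estimates hold.
\begin{itemize}
\item[(i)] $\|A|_{\ngo_{\geq\lambda}}\|_{\op}^2\leq 8$.
\item[(ii)] $\|A\|^2\leq\frac{32}{7}Q$.
\item[(iii)] If $\ve\geq2\lambda$, then $\|A|_{\ngo_{\leq\ve-\lambda}}\|^2\leq(14\ve+21\lambda/\ve)Q$.
\end{itemize}
\end{corollary}

\begin{proof}
(i) Since $A$ maps distinct eigenspaces of $D$ into orthogonal subspaces, it suffices to estimate $|AY|$ for a unit vector $Y\in\ngo_{b_0}$ with $b_0\geq\lambda$. Let $V$ be spanned by the vectors $A^iY$, $i\geq0$, and put $b_i=b_0+i\lambda$. Define $\vp(b_i)=\frac{i}{i+1}$, and $\vp=0$ elsewhere. At $b=b_i$ we have $\delta=\frac1{(i+1)(i+2)}$ and $b'\geq(i+2)\lambda$, so
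$$
\delta+\frac{\lambda\vp(b)}{b'}\leq\frac1{i+2}, \qquad c_\vp(b_i)\geq\frac{1}{(i+1)(i+2)}.
$$
The left hand side of (\ref{traceineq}) is thus at least $\frac12|AY|^2$. The right hand side is at most $4$, because at most $1/\lambda$ indices $i\geq1$ satisfy $b_i\leq1$.

(ii) Take $V=\ngo$, and $\vp(b)=b$ for $b>\lambda$. If $b\leq\lambda$, then $c_\vp(b)=b'>\lambda$. If $b=t\lambda$ with $t>1$, then
$$
c_\vp(b)=\lambda\Big(2-\frac{(2t+1)^2}{(t+1)^3}\Big)\geq\tfrac78\lambda.
$$
Hence $\frac78\lambda\|A\|^2\leq4\lambda Q$.

(iii) Take $V=\ngo$, and $\vp(b)=\min(b,\ve)$ for $b>\lambda$. If $b'\leq\ve$, then $c_\vp(b)\geq\frac78\lambda$ as in (ii). If $b'>\ve$, then $\vp(b')=\ve$ and $0\leq\delta\leq\lambda$, so $c_\vp(b)\geq-4\lambda^2/\ve$. Therefore
$$
\tfrac78\lambda\|A|_{\ngo_{\leq\ve-\lambda}}\|^2\leq4\lambda\ve T+\frac{4\lambda^2}{\ve}\|A\|^2,
$$
and we conclude by (ii) and Lemma \ref{top}.
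\end{proof}

\section{Small weights}\label{small}

The goal of this section is the following result, from which Theorem \ref{main} will follow easily.

\begin{theorem}\label{gap}
There is $a_0>0$ such that every weight of every admissible algebra is at least $a_0$.
\end{theorem}

Assume that this is false, and fix a sequence of admissible algebras, indexed by $k$ and of arbitrary dimensions, whose smallest weights tend to $0$. The index $k$ will usually be omitted. By Lemma \ref{top}, the measures
$$
\nu_k=Q^{-1}\sum_bb\,d_b\,\delta_b
$$
on $[0,1]$ have mass at most $3$ (here $\delta_b$ is the Dirac mass at $b$). Their first moment is $1$. After passing to a subsequence, $\nu_k$ converges weakly to a measure $\nu$ with
\begin{equation}\label{nu}
\nu([0,1])\leq3, \qquad \int x\,d\nu=1.
\end{equation}
For $x\in[0,1]$ we set
$$
F_2(x)=2\nu((x,1]), \qquad F_4(x)=4\int_x^1tF_2(t)\,dt.
$$

A {\it low sequence} is a choice, for each $k$, of a unit eigenvector $X$ of $D$ whose weight $\lambda$ tends to $0$ as $k\to\infty$. For such a sequence we use the notation (\ref{ASW}), together with
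$$
P=A^tA, \qquad \bar P=AA^t.
$$
Everything we prove about low sequences also applies along any subsequence of the indices, with the same $\nu$.

Let $\tca$ be the space of smooth functions on $[-2,2]$ which vanish on $[-2,\beta]$ for some $\beta>0$. The constants implied by $O(\cdot)$ may depend on the functions from $\tca$ under consideration, but not on $k$, and $k$ is always taken large enough. We will repeatedly use two facts, valid for each fixed $\beta>0$:
\begin{equation}\label{basic}
\dim\ngo_{\geq\beta}\leq Q/\beta^2, \qquad \|A|_{\ngo_{\geq\beta}}\|_{\op},\ \|A^t|_{\ngo_{\geq\beta}}\|_{\op}\leq\sqrt8 .
\end{equation}
The second one follows from Corollary \ref{bounds}, (i), as soon as $2\lambda\leq\beta$.

The next lemma contains all the remaining geometric input.

\begin{lemma}\label{planes}
Consider a low sequence and $h\in\tca$. Put $\psi(x)=h(x)^2/x^3$ and $E=\tr h(D)^2D^{-1}W$. Then:
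\begin{itemize}
\item[(i)] $E\geq-O(\lambda^2Q)$;
\item[(ii)] $\tr\psi'(D)P^2=4\tr D\psi(D)P+O(\lambda^{-1}|E|+\lambda Q)$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $\beta>0$ such that $h$ vanishes on $[-2,2\beta]$. Let $V=\ngo_{\geq\beta}$, and let $S_V$ be the compression of $S$ to $V$. It agrees with $S$ on $\ngo_{\geq2\beta}$. By (\ref{basic}), the symmetric operator $D^{-1/2}S_VD^{-1/2}$ on $V$ has eigenvalues $u_j=O(1)$. Let $v_j$ be corresponding orthonormal eigenvectors, and put $y_j=D^{-1/2}v_j$. There are $O(Q)$ indices $j$, and on $V$ we have
\begin{equation}\label{yj}
\begin{gathered}
S_Vy_j=u_jDy_j, \qquad \sum_jy_jy_j^t=D^{-1},\\
\sum_ju_j^2\,y_jy_j^t=D^{-1}S_VD^{-1}S_VD^{-1}.
\end{gathered}
\end{equation}
Let $Y_j=h(D)y_j\in\ngo_{\geq2\beta}$. Since $S_V$ only shifts weights by $\pm\lambda$, the vectors
$$
r_j=(S-u_jD)Y_j=[S_V,h(D)]y_j
$$
satisfy $|r_j|=O(\lambda)$. By Proposition \ref{curv},
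$$
e_j:=-K(X-u_jH,Y_j)=|r_j|^2+\la h(D)^2Wy_j,y_j\ra\geq0.
$$
Summing with the help of (\ref{yj}), we get $\sum e_j=E+O(\lambda^2Q)$. This proves (i).

Put $\eta=|E|+\lambda^2Q$. As $e_j\geq0$ and $u_j=O(1)$, we have
\begin{equation}\label{sums}
\sum_je_j=O(\eta), \qquad \sum_ju_j^2e_j=O(\eta).
\end{equation}

We use the first sum to show that $A$ is almost normal. The quadratic form $q_j(Y)=|(S-u_jD)Y|^2+\la WY,Y\ra$ on $\ngo_{\geq2\beta}$ is positive semidefinite and has norm $O(1)$. The Cauchy--Schwarz inequality for $q_j$, applied to $Y_j$ and $WY_j$, gives
$$
\la r_j,(S-u_jD)WY_j\ra+|WY_j|^2=O\big(\sqrt{e_j}\,|WY_j|\big).
$$
Hence $|WY_j|^2=O(e_j+\lambda^2)$, and by summing, $\tr h(D)^2D^{-1}W^2=O(\eta)$. Since $\bar P-P=2(\lambda D-W)$, it follows that
\begin{equation}\label{normal}
\tr\psi(D)D^{-1}(\bar P-P)^2=O(\eta).
\end{equation}

We now compute the second sum in (\ref{sums}). By (\ref{yj}),
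$$
\sum_ju_j^2e_j=\tr h(D)^2D^{-2}WS_VD^{-1}S_V+O(\lambda^2Q).
$$
Only the diagonal blocks $\ngo_b\to\ngo_b$ of $S_VD^{-1}S_V$ with $b\geq2\beta$ contribute to this trace. They are given by
$$
\frac14\Big(\frac{\bar P}{b-\lambda}+\frac{P}{b+\lambda}\Big)=\frac1{4b}\Big(\bar P+P+\frac\lambda b(\bar P-P)\Big)+O(\lambda^2).
$$
Using $W=\lambda D-\frac12(\bar P-P)$, and the fact that $P$ and $\bar P$ commute with $D$, we obtain
\begin{align*}
4\sum_ju_j^2e_j={}&\lambda\tr D\psi(D)(\bar P+P)-\tfrac12\tr\psi(D)(\bar P^2-P^2)\\
&-\tfrac\lambda2\tr\psi(D)D^{-1}(\bar P-P)^2+O(\lambda^2Q).
\end{align*}
For any function $g$ and $i=1,2$ one has $\tr g(D)\bar P^i=\tr g(D+\lambda)P^i$. So by Taylor's formula and (\ref{basic}), the first two terms on the right add up to
$$
2\lambda\tr D\psi(D)P-\tfrac\lambda2\tr\psi'(D)P^2+O(\lambda^2Q).
$$
Part (ii) now follows from (\ref{sums}) and (\ref{normal}).
\end{proof}

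We next show that the Einstein equation forces asymptotic equality in part (i) of the lemma.

\begin{proposition}\label{profile}
For every low sequence and every $g\in\tca$,
\begin{equation}\label{limits}
\frac{\tr g(D)P}{Q}\longrightarrow\int_0^1gF_2\,dx, \qquad \frac{\tr g(D)P^2}{Q}\longrightarrow\int_0^1gF_4\,dx.
\end{equation}
\end{proposition}

\begin{proof}
By Corollary \ref{bounds}, (ii), the measures $\omega_k=Q^{-1}\sum_b\|A|_{\ngo_b}\|^2\delta_b$ on $[0,1]$ have bounded mass. The limits claimed do not depend on any choice of subsequence, so we may assume that $\omega_k$ converges weakly to a measure $\omega$.

By (\ref{einstein}) and Lemma \ref{top}, $\|A\|^2\geq2(1-3\lambda)Q$. By Corollary \ref{bounds}, (iii), $\omega([0,\ve/2))\leq14\ve$ for all $\ve>0$. Thus
\begin{equation}\label{mass}
\omega(\{0\})=0, \qquad \omega((0,1])\geq2.
\end{equation}
For $\vp\in\tca$ define
$$
L(\vp)=\int\vp\,d\nu-\tfrac12\int\vp'\,d\omega.
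$$
The identity (\ref{trW}) is valid for any function $\vp$. With $V=\ngo$ it shows that
\begin{equation}\label{Llim}
(\lambda Q)^{-1}\tr\vp(D)W\longrightarrow L(\vp).
\end{equation}
Hence Lemma \ref{planes}, (i), gives $L(h^2/x)\geq0$ for all $h\in\tca$.

We claim that $L=0$. Let $\theta$ be a smooth function equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Put $\theta_\ve(x)=\theta(x/\ve)$ and $\vp_\ve=x\theta_\ve^2$. As $\ve\to0$, the derivatives $\vp_\ve'$ are uniformly bounded and converge to $1$ at every point of $(0,1]$. So by (\ref{nu}) and (\ref{mass}),
$$
\lim_{\ve\to0}L(\vp_\ve)=1-\tfrac12\omega((0,1])\leq0.
$$
Given $\vp\in\tca$, choose $\rho$ such that $|\vp(x)|<\rho x$ on $(0,2]$. For small $\ve$, the functions $h_\pm=\theta_\ve\,(\rho x^2\pm x\vp)^{1/2}$ belong to $\tca$ and satisfy $h_\pm^2/x=\rho\vp_\ve\pm\vp$. Therefore $|L(\vp)|\leq\rho L(\vp_\ve)$, and the claim follows by letting $\ve\to0$.

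Taking $\vp(x)=\int_0^xg$, we get
$$
\int g\,d\omega=2\int\vp\,d\nu=\int_0^1gF_2\,dx,
$$
which is the first limit in (\ref{limits}).

Since $L=0$, (\ref{Llim}) shows that $E=o(\lambda Q)$ in Lemma \ref{planes}, for every $h\in\tca$. Part (ii) of that lemma and the first limit now give
$$
Q^{-1}\tr\psi'(D)P^2\longrightarrow4\int_0^1x\psi(x)F_2(x)\,dx
$$
for all functions $\psi=h^2/x^3$. These functions span $\tca$. Indeed, for $\psi\in\tca$ and small $\ve$, $x^3\psi=(x^3\psi)\theta_\ve$ is a product of two elements of $\tca$, and hence a difference of two squares. So we may take $\psi(x)=\int_0^xg$, and the second limit follows from Fubini's theorem.
\end{proof}

The limits (\ref{limits}) are the same for all low sequences. This is where the Jacobi identity enters.

\begin{proposition}\label{commute}
If $X$ and $Y$ are low sequences, then $|[X,Y]|\to0$.
\end{proposition}

\begin{proof}
Otherwise $|[X,Y]|\geq c>0$ along a subsequence. Let $\lambda$ and $\mu$ be the weights of $X$ and $Y$. Then $Z=[X,Y]/|[X,Y]|$ has weight $\lambda+\mu$, so it is a low sequence, and $[A_X,A_Y]=|[X,Y]|A_Z$. For every $b$,
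$$
\|A_XA_Y|_{\ngo_b}\|^2=\tr\big(P_X\bar P_Y|_{\ngo_{b+\mu}}\big)\leq\tfrac12\tr\big(P_X^2|_{\ngo_{b+\mu}}\big)+\tfrac12\tr\big(P_Y^2|_{\ngo_b}\big),
$$
and similarly with $X$ and $Y$ interchanged. Thus, for nonnegative $g\in\tca$,
\begin{align*}
c^2\tr g(D)P_Z&\leq2\sum_bg(b)\big(\|A_XA_Y|_{\ngo_b}\|^2+\|A_YA_X|_{\ngo_b}\|^2\big)\\
&\leq\tr\big(g(D)+g(D-\mu)\big)P_X^2+\tr\big(g(D)+g(D-\lambda)\big)P_Y^2.
\end{align*}
By (\ref{basic}), dropping the shifts by $\lambda$ and $\mu$ changes the last line by $o(Q)$. Proposition \ref{profile} then gives
\begin{equation}\label{jacobi}
c^2\int_0^1gF_2\,dx\leq4\int_0^1gF_4\,dx.
\end{equation}

Let $m$ be the largest point of the support of $\nu$. It is positive by (\ref{nu}). The function $F_2$ is nonincreasing, positive on $[0,m)$ and zero on $[m,1]$. Hence $F_4(x)\leq4(m-x)F_2(x)$ for $x\leq m$. For $0<\ve<m$, take in (\ref{jacobi}) a nonzero $g\geq 0$ supported in $(m-\ve,m)$. We get $c^2\leq16\ve$, which is absurd for small $\ve$.
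\end{proof}

\begin{proof}[Proof of Theorem \ref{gap}]
Let $X$ be a low sequence, for instance one of smallest weight. We claim that there is $\ve>0$ such that
\begin{equation}\label{eighth}
\|A|_{\ngo_{\leq\ve}}\|_{\op}^2\leq\tfrac18
\end{equation}
for all large $k$. If not, there are indices $k_1<k_2<\cdots$ and, at the index $k_i$, a unit eigenvector $Y$ of weight at most $1/i$ with $|[X,Y]|^2>\frac18$. This contradicts Proposition \ref{commute}.

Let $g\in\tca$ be nonnegative and supported in $(0,\ve)$, where we may assume $\ve<1$. Then $\tr g(D)P^2\leq\frac18\tr g(D)P$ by (\ref{eighth}). Since $F_2\leq6$, Proposition \ref{profile} gives
$$
\int_0^1gF_4\,dx\leq\tfrac18\int_0^1gF_2\,dx\leq\tfrac34\int_0^1g\,dx.
$$
As $F_4$ is continuous, $F_4(0)\leq\frac34$. On the other hand, by (\ref{nu}) and the Cauchy--Schwarz inequality,
$$
F_4(0)=4\int x^2\,d\nu\geq\frac{4\big(\int x\,d\nu\big)^2}{\nu([0,1])}\geq\frac43 .
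$$
This contradiction concludes the proof.
\end{proof}

\section{Applications}\label{appl}

\subsection{Step and curvature}
To control all sectional curvatures, we need to bound the bracket on arbitrary vectors, and not only on eigenvectors of $D$.

\begin{lemma}\label{nilbound}
If a left invariant metric on an $s$-step nilpotent Lie group has sectional curvature at most $\kappa$, then $|[x,y]|^2\leq\frac13(4^s-4)\kappa$ for all orthonormal $x,y$ in its Lie algebra.
\end{lemma}

\begin{proof}
We use induction on $s$, the case $s=1$ being trivial. Let $\zg$ be the last nonzero term of the lower central series. For orthonormal $x,Z$ with $Z\in\zg$, formula (\ref{sect}) gives $K(x,Z)=\frac14|J_Zx|^2$. As $J_ZZ=0$, we get $\|J_Z\|_{\op}^2\leq4\kappa$. So the $\zg$-component of the bracket of two orthonormal vectors has square norm at most $4\kappa$.

By O'Neill's formula, the quotient by $\zg$ has sectional curvature at most $\kappa+\frac34\cdot4\kappa=4\kappa$. The induction hypothesis therefore gives
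$$
|[x,y]|^2\leq4\kappa+\tfrac13(4^{s-1}-4)\,4\kappa=\tfrac13(4^s-4)\kappa,
$$
as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Appendix \ref{app}, a multiple of $g$ is given by an admissible algebra. By Theorem \ref{gap}, its weights lie in $[a_0,1]$. An iterated bracket of $s$ elements of $\ngo$ lies in $\ngo_{\geq sa_0}$, so the step is at most $1/a_0$. This proves (i).

The subgroup $N$ is a hypersurface with shape operator $\pm D$. Since $K\leq0$ and $0<D\leq I$, the Gauss equation shows that $N$ has sectional curvature at most $1$. By (i) and Lemma \ref{nilbound}, there is a universal constant $C_1$ with $|[x,y]|\leq C_1|x||y|$ for all $x,y\in\sg$. By (\ref{sect}), $K\geq-C_2$ for a universal constant $C_2$.

The Einstein constant of the admissible algebra is $-Q$, and $a_0^2n\leq Q\leq n$. Rescaling to $\Ric=-ng$ multiplies $D$ by $\sqrt{n/Q}\in[1,a_0^{-1}]$ and $K$ by $n/Q$. This gives (ii) and (iii).
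\end{proof}

\subsection{Nilradicals with small derived algebra}
The estimates of Sections \ref{setting} and \ref{moment} suffice here, so all the constants are explicit.

\begin{proof}[Proof of Theorem \ref{twostep}]
We may assume that the algebra is admissible. Let $a$ be its smallest weight and $r=\dim[\ngo,\ngo]$. Suppose that the step is at least $3$, so that $a\leq\frac13$ and $r>0$. We will show that $n<240r$.

For a unit vector $X\in\ngo_a$, the operator $A_X$ has rank at most $r$, and $\|A_X\|_{\op}^2\leq8$ by Corollary \ref{bounds}, (i). So (\ref{einstein}) gives
$$
\sum_bb(b-a)d_b=Q-aT\leq\tfrac12\|A_X\|^2\leq4r.
$$
All the terms on the left are nonnegative, and $b(b-a)\geq\frac1{12}$ for $b\geq\frac12$. Hence $T-Q\leq48r$ by Lemma \ref{top}. Adding the two inequalities, we get $(1-a)T\leq52r$, and so $T\leq78r$.

For any unit eigenvector $Z$ of $D$, (\ref{einstein}), Lemma \ref{top} and Corollary \ref{bounds}, (ii), give
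$$
\tfrac14\|J_Z\|^2\leq T-Q+\tfrac12\|A_Z\|^2\leq\tfrac{30}7Q.
$$
Choose an orthonormal eigenbasis $\{Z_i\}$ of $\ngo$ which contains a basis of the $D$-invariant subspace $[\ngo,\ngo]$. Then only $r$ of the operators $J_{Z_i}$ are nonzero, and $\sum\|J_{Z_i}\|^2=\sum\|A_{Z_i}\|^2$. Summing (\ref{einstein}) over this basis, we obtain
$$
nQ-T^2=\tfrac14\sum_i\|J_{Z_i}\|^2\leq\tfrac{30}7rQ.
$$
Therefore $n\leq T^2/Q+\frac{30}7r\leq3T+\frac{30}7r<240r$.
\end{proof}

\subsection{Groups with both kinds of metrics}
A simply connected nilpotent Lie group is called an {\it Einstein nilradical} if it is the nilradical of a rank-one Einstein solvmanifold.

\begin{corollary}
Let $N$ be an Einstein nilradical whose step is greater than the constant $C$ of Theorem \ref{main}, and let $G=\RR\ltimes N$ be its Einstein extension. Then $G$ admits a left invariant Einstein metric and a left invariant metric with $K<0$, but every left invariant Einstein metric on $G$ has a plane of positive curvature.
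\end{corollary}

\begin{proof}
A metric with $K<0$ exists by \cite{Hnt}, because $D$ has positive eigenvalues. By Appendix \ref{app}, any left invariant Einstein metric on $G$ is isometric to a rank-one Einstein solvmanifold with nilradical $N$. By Theorem \ref{main}, it cannot have $K\leq 0$.
\end{proof}

For example, the group of unipotent upper triangular $k\times k$ matrices has step $k-1$. It is an Einstein nilradical by Heber's rank-one reduction \cite{Hbr} applied to $\mathrm{SL}(k,\RR)/\mathrm{SO}(k)$, so the corollary applies to it for all large $k$.

\section{Appendix}\label{app}

We collect here the known results used above.

A connected homogeneous Riemannian manifold with $K<0$ is simply connected \cite{Kby}. It is isometric to a solvable Lie group with a left invariant metric, whose Lie algebra $\sg$ is non-unimodular and has derived algebra $\ngo=[\sg,\sg]$ of codimension one \cite{Hnt}. Any solvable metric Lie algebra with $[\sg,\sg]$ of codimension one is standard in the sense of Heber, that is, $[\sg,\sg]^\perp$ is abelian.

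Suppose that such an algebra is non-unimodular and Einstein, and let $H\perp\ngo$ be the unit vector with $\tr\ad H>0$. By \cite[Theorems 4.10 and 4.14]{Hbr}, the symmetric part $D$ of $\ad H|_{\ngo}$ is a positive definite derivation of $\ngo$, and replacing $\ad H|_{\ngo}$ by $D$ does not change the isometry class of the simply connected group. We thus obtain a rank-one Einstein solvmanifold with the same nilradical.

The sectional curvature of a left invariant metric is given by (see \cite[7.30]{Bss})
\begin{equation}\label{sect}
\begin{aligned}
K(x,y)={}&-\tfrac34|[x,y]|^2-\tfrac12\la[x,[x,y]],y\ra-\tfrac12\la[y,[y,x]],x\ra\\
&+|U(x,y)|^2-\la U(x,x),U(y,y)\ra,
\end{aligned}
\end{equation}
where $2\la U(x,y),z\ra=\la[z,x],y\ra+\la x,[z,y]\ra$. The Ricci operator of a nilpotent metric Lie algebra satisfies
\begin{equation}\label{ricci}
\la\Ric_{\ngo}X,X\ra=\tfrac14\|J_X\|^2-\tfrac12\|A_X\|^2
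\end{equation}
(see \cite[7.38]{Bss}, and \cite{Lrt} for its interpretation as a moment map). For the extension (\ref{ext}), \cite[7.38]{Bss} gives $\la\Ric H,H\ra=-\tr D^2$ and $\la\Ric X,X\ra=\la(\Ric_{\ngo}-(\tr D)D)X,X\ra$ for $X\in\ngo$. So if the extension is Einstein, then its Einstein constant is $-\tr D^2$ and
\begin{equation}\label{soliton}
\Ric_{\ngo}=(\tr D)D-(\tr D^2)I.
\end{equation}

\end{document}
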